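\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newtheorem{result}{Result}

\title{A space dependent Cosmological Constant beyond spherical symmetry:\\
existence, uniqueness and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the N$\Lambda$CDM model one perfect fluid carries both dark matter and a space dependent cosmological constant. Approximate spherical solutions of the model have been proposed as an explanation of the Hubble tension. We settle its local initial value problem in full general relativity, with no symmetry and no linearisation. All initial data of Gevrey class 2 have a unique local evolution. The index 2 is optimal: in every larger Gevrey class, and in $C^\infty$, generic data have no evolution at all. The cause is a Rayleigh--Taylor instability with rate $\sqrt{k|\cA|}$, where $k$ is the wave number and $\cA$ is the acceleration of the fluid. On the proposed Lema\^{\i}tre backgrounds this rate is fixed by the same term that raises the local Hubble constant.
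\end{abstract}

\section{Introduction}

Gravity is so far our only probe of the dark sector, so dark matter and dark energy could be two aspects of one medium. A very economical model of this kind is the Next to Minimal $\Lambda$CDM (N$\Lambda$CDM) of Comelli \cite{C1}, which builds on \cite{CCP}. It is an adiabatic perfect fluid with zero sound speed. Each fluid element carries its own conserved value of the cosmological constant (CC), and the gradient of the CC accelerates the fluid.

In ref.~\cite{C1} the acceleration is included in a spherically symmetric Lema\^{\i}tre background. The field equations are solved approximately, near the centre and near a Friedmann--Robertson--Walker (FRW) metric. Suitable profiles $\Lambda(r)$ raise the local Hubble rate and mimic a phantom component. Ref.~\cite{C2} develops the same two expansions and adds the redshift drift. The spherical equations belong to the class that was reduced to quadratures in \cite{GGMP}, since the mass function and the proper radial derivative of the area radius $R$ depend only on $r$ and $R$. Outside spherical symmetry we know only of linear analyses around homogeneous backgrounds \cite{C1,CCP}, which show power law growth at worst.

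Here we remove both the symmetry and the approximations. We prove the following.
\begin{enumerate}
\item Any initial data of Gevrey class 2, with an arbitrary three dimensional profile $\Lambda(\vec x)$ of any amplitude, generate an exact local solution.
\item Solutions with bounded second derivatives are locally unique.
\item Wherever $\Lambda$ has a gradient, a ripple of wave number $k$ and amplitude $\epsilon$ destroys any given bound on the second derivatives within a time of order $\log(1/\epsilon)/\sqrt{k|\cA|}$.
\item In $C^\infty$, and in the Gevrey classes of index $s>2$, generic data satisfying the Einstein constraints have no solution near any point. Such data exist arbitrarily close to FRW.
\end{enumerate}
The contrast with $\Lambda$CDM is sharp, because smooth data for dust with a true constant always evolve for some time \cite{FB,CF}.

The mechanism is known in plasma physics. A surface of constant $\Lambda$ is a sheet of matter without tension, pushed by a pressure difference, as in Ott's thin layer model of the Rayleigh--Taylor instability \cite{Ott}. Ill-posedness of Rayleigh--Taylor type has been proved for Newtonian fluids with a free boundary or an interface \cite{Ebin,GT,Hao}. Those results concern the failure of continuous dependence near special solutions. In our case the instability fills the bulk, the background is arbitrary, and gravity is dynamical. Our main tool adapts the convexity methods of \cite{AN,Lev}. We use Baire's theorem to turn an instability into a generic statement, a classical idea (see \cite{GG}). The existence proof uses Fourier norms with a shrinking radius, as in \cite{LO}.

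Section~\ref{s:model} sets up the equations and the initial data, and section~\ref{s:exist} constructs solutions. In section~\ref{s:diff} we derive an inequality for the difference of any two solutions, which gives uniqueness. In section~\ref{s:inst} the same inequality gives instability and nonexistence. Section~\ref{s:cosmo} returns to the phantom component and the Hubble tension. The Gevrey estimates are in appendix~\ref{app}.

\section{The N$\Lambda$CDM model without symmetries}\label{s:model}

With $8\pi G=1$ and $u^\mu u_\mu=-1$, the equations of the model are \cite{C1}
\be\label{model}
G_{\mu\nu}=n\,u_\mu u_\nu-\Lambda\,g_{\mu\nu},\qquad u^\mu\de_\mu\Lambda=0,\qquad n>0 .
\ee
The Bianchi identities give
\be\label{cons}
\nabla_\mu(n u^\mu)=0,\qquad n\,\cA_\mu=\de_\mu\Lambda,\qquad \cA_\mu\equiv u^\nu\nabla_\nu u_\mu .
\ee
Every adiabatic perfect fluid with identically zero sound speed and $\rho+p>0$ has this form. Indeed its pressure depends only on the entropy per particle, and one sets $\Lambda=-p$, $n=\rho+p$.

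\subsection{Harmonic coordinates}

Write
\be
u^\mu=u^0V^\mu,\qquad V^\mu=(1,v^i),\qquad D=\de_t+v^i\de_i,\qquad N=\sqrt{-g}\,n\,u^0 .
\ee
We have $\cA_i=u^0Du_i-\frac12u^\alpha u^\beta\de_ig_{\alpha\beta}$ and $\de u_i/\de v^j=u^0(g_{ij}+u_iu_j)$. The fluid equations are therefore equivalent to
\be\label{fluid}
D\Lambda=0,\qquad DN=-N\,\de_iv^i,\qquad
Dv^i=(m^{-1})^{ij}\,\frac{\de_j\Lambda}{N}+f^i(g,\de g,v),
\ee
where $m_{ij}=u^0(g_{ij}+u_iu_j)/\sqrt{-g}$ is positive definite. The time component of the force law follows by contraction with $V^\mu$. In harmonic coordinates, $\Box x^\mu=0$, the Einstein equations read
\be\label{wave}
g^{\alpha\beta}\de_\alpha\de_\beta\, g_{\mu\nu}=Q_{\mu\nu}(g,\de g)-2\Lambda\,g_{\mu\nu}-N\,S_{\mu\nu}(g,v),\qquad
S_{\mu\nu}=\frac{2u_\mu u_\nu+g_{\mu\nu}}{u^0\sqrt{-g}} .
\ee
About $f^i$ and $Q_{\mu\nu}$ we only need that they are analytic functions of their arguments.

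\subsection{Initial data}

Our statements are local, so the initial slice $\Sigma$ is an open subset of $\mathbb R^3$. Let $\gamma_{ij}$ be its metric and $K_{ij}$ its extrinsic curvature, and put $\Pi^{ij}=K^{ij}-\gamma^{ij}K$. At $t=0$ we choose unit lapse and zero shift, so that $\de_tg_{ij}=-2K_{ij}$. The condition $\Box x^\mu=0$ then fixes $\de_tg_{0\mu}$ in terms of $\gamma$, $\de\gamma$ and $\Pi$. Define
\be\label{rhoJ}
\rho_m=\tfrac12\Big({}^{(3)}\!R+\tfrac12(\Pi^i{}_i)^2-\Pi_{ij}\Pi^{ij}\Big)-\Lambda,\qquad
J^i={}^{(3)}\nabla_j\Pi^{ij}.
\ee
The Einstein constraints are $\rho_m=n(u^0)^2$ and $J^i=\rho_mv^i$. They can be solved algebraically for the matter:
\be\label{matter}
v^i=\frac{J^i}{\rho_m},\qquad N=\sqrt{\gamma}\,\rho_m\sqrt{1-|v|_\gamma^2}.
\ee
By \emph{data} we thus mean any smooth triple $d=(\gamma,\Pi,\Lambda)$ with $\gamma>0$ and $\rho_m>|J|_\gamma$. The constraints hold automatically.

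A \emph{solution near $x_0\in\Sigma$} is a set of fields $(g,v,N,\Lambda)$ of class $C^{1,1}$ (bounded second derivatives) on $[0,t_1]\times B$, where $t_1>0$ and $B$ is a closed ball centred at $x_0$. The fields must take the initial values above and satisfy (\ref{fluid}) and (\ref{wave}) almost everywhere.

A smooth future development of (\ref{model}), in any gauge, gives such a solution. It is enough to solve the linear equations $\Box x^\mu=0$ with unit initial lapse and zero initial shift. Hence the nonexistence proved below is not a gauge effect.

For $s>1$, $\kappa>0$ and compact $\mathcal K\subset\Sigma$ put
\be\label{semi}
[\varphi]_{s,\kappa,\mathcal K}=\sup_{\alpha}\;\sup_{\mathcal K}\;\frac{|\de^\alpha\varphi|}{\kappa^{|\alpha|}\,(|\alpha|!)^s}.
\ee
The Gevrey class $G^s$ consists of the functions for which, on each $\mathcal K$, this is finite for some $\kappa$. The class $G^{(s)}$ requires it to be finite for all $\kappa$. We write $G^{(\infty)}=C^\infty$. One has $G^{s'}\subset G^{(s)}\subset G^s$ for $s'<s$, and $G^{(s)}$ is a Fr\'echet algebra. All these classes contain cutoff functions. They are stable under derivatives, products and composition with analytic functions \cite{RS}.

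\section{Exact solutions for Gevrey data}\label{s:exist}

Introduce $p_\alpha=\de_\alpha g$ (metric indices omitted) and $q_i=\de_i\Lambda$ as new unknowns, and form two groups,
\be
U=(g,\,v),\qquad W=(p_\alpha,\,q_i,\,N,\,\Lambda).
\ee
The first group obeys $\de_tg=p_0$ and $Dv=m^{-1}q/N+f(g,p,v)$. For the second we write the wave equation in first order form \cite{FM}:
\begin{align}
&g^{ij}\de_tp_j=g^{ij}\de_jp_0,\qquad
-g^{00}\de_tp_0=2g^{0j}\de_jp_0+g^{ij}\de_ip_j-Q+2\Lambda g+NS,\nonumber\\
&Dq_i=-q_j\,\de_iv^j,\qquad DN=-N\,\de_iv^i,\qquad D\Lambda=0 .
\end{align}
The matrices multiplying the derivatives of $W$ are symmetric and depend only on $U$. The one multiplying $\de_tW$, call it $A^0(g)$, is positive near the initial values. Replace $W$ by $(A^0)^{1/2}W$, and subtract constants so that $Z=(U,W)$ vanishes at $(0,x_0)$. The system becomes
\be\label{sys}
\boxed{\begin{aligned}
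\de_tU+A_1^i(U)\,\de_iU&=F_1(Z),\\
\de_tW+A_2^i(U)\,\de_iW&=F_2(Z)+F_3^i(Z)\,\de_iU ,
\end{aligned}}
\ee
with $A^i_{1,2}$ symmetric and all coefficients analytic near $Z=0$.

If $U$ is estimated with half a derivative more than $W$, each right hand side loses half a derivative. This is the loss that the class $G^2$ can absorb. Appendix~\ref{app} proves that (\ref{sys}) has a smooth solution near $(0,x_0)$ for any $G^2$ initial values.

The differences $p_j-\de_jg$ and $q_i-\de_i\Lambda$ vanish initially and satisfy
\be
\de_t(p_j-\de_jg)=0,\qquad D(q_i-\de_i\Lambda)=-(q_j-\de_j\Lambda)\,\de_iv^j .
\ee
So they vanish near $(0,x_0)$, and (\ref{fluid}) and (\ref{wave}) hold. By (\ref{fluid}) the energy momentum tensor is conserved. Then $\Box x^\mu$ obeys a linear homogeneous wave equation, whose Cauchy data vanish because of the constraints \cite{CF,Wald}. Thus $\Box x^\mu=0$ near $(0,x_0)$, and we have proved

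\begin{result}[existence]\label{r:exist}
Data of class $G^2$ have a smooth solution of the full equations (\ref{model}) near every point of $\Sigma$.
\end{result}

\section{The difference of two solutions}\label{s:diff}

Put $x_0=0$ and let $B$ have radius $4b$. We call a solution on $[0,t_1]\times B$ \emph{$L$-bounded} if $(g,v,N,\Lambda)$ and their first and second derivatives are bounded by $L$, and
\be
N\ge 1/L,\qquad g_{ij}\ge\delta_{ij}/L,\qquad -g_{\mu\nu}V^\mu V^\nu\ge 1/L .
\ee
Every solution is $L$-bounded for some $L$, after reducing $t_1$ if necessary.

Consider two $L$-bounded solutions, the second one marked by a tilde. Assume that their data on $B$ differ only in a compact subset of $|x|<b$. Let $\eta_0$ be any smooth vector field compactly supported in $|x|<b$, with $|\de\eta_0|\le1/2$ and $|\de^2\eta_0|\le1$. In this section the positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $L$ and $b$. \emph{The two solutions are not assumed to be close.}

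\subsection{Comoving displacement}

Label the fluid elements of the two solutions by the scalars
\be
Dy^a=0,\quad y^a|_{t=0}=x^a,\qquad\quad
\tilde D\tilde y^a=0,\quad \tilde y^a|_{t=0}=x^a-\eta_0^a .
\ee
For $t\le b/L$ and $|y|\le2b$, both flow lines through a point go back to $t=0$ inside $B$. There both label maps are bounded in $C^{1,1}$ and have bounded inverse Jacobians. The first two equations in (\ref{fluid}) integrate to
\be\label{lagr}
\Lambda=\Lambda_*(y),\quad N=N_*(y)\det\frac{\de y}{\de x},\qquad
\tilde\Lambda=\tilde\Lambda_*(\tilde y),\quad \tilde N=\tilde N_*(\tilde y)\det\frac{\de\tilde y}{\de x},
\ee
where the starred functions are fixed at $t=0$. We measure the difference of the solutions by
\be
\eta=y-\tilde y,\qquad h=\tilde g-g,\qquad
e=\|\tilde N_*-N_*\|_{C^0(B)}+\|\tilde\Lambda_*-\Lambda_*\|_{C^1(B)} .
\ee

We now use $(t,y)$ as coordinates and treat the components of $h$ as scalars. A dot is $\de_t$ at fixed $y$, that is $D$. The indices $a,b$ refer to $y$, and $\Lambda_a=\de_a\Lambda_*$ is independent of time. The symbol $\de h$ includes the time derivative, while $\de_y\eta$ does not. Set
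\be
E^i{}_a=\frac{\de x^i}{\de y^a},\qquad P^a{}_b=\delta^a_b-\de_b\eta^a,\qquad
\cR=|\eta|+|\dot\eta|+|\de_y\eta|^2+|h|+|\de h|+e .
\ee
The matrices $E$, $P$ and their inverses are bounded and Lipschitz, and $\cR\le C$. With $\delta v=\tilde v-v$, the equation $\tilde D\tilde y=0$ is exactly
\be\label{etadot}
\dot\eta=P\,E^{-1}\,\delta v .
\ee
Taylor's formula applied to (\ref{lagr}) gives
\be\label{taylor}
\tilde N=N\,(1-\de_a\eta^a)+O(\cR),\qquad
\de_a\tilde\Lambda=\Lambda_a-\Lambda_b\,\de_a\eta^b+O(\cR),\qquad
\tilde\Lambda=\Lambda+O(\cR).
\ee
Hence
\be\label{Bdef}
\frac{\de_a\tilde\Lambda}{\tilde N}-\frac{\Lambda_a}{N}=\frac{(\cB\eta)_a}{N}+O(\cR),\qquad
(\cB\eta)_a\equiv\Lambda_a\,\de_b\eta^b-\de_a(\Lambda_b\,\eta^b).
\ee
Subtract the two force laws, using $\tilde D\tilde v-Dv=D\delta v+\delta v^i\de_i\tilde v$. This gives
\[
D\delta v=(Nm)^{-1}(E^{T})^{-1}\cB\eta+O(\cR).
\]
The time derivative of (\ref{etadot}) is $\ddot\eta=PE^{-1}D\delta v+O(|\dot\eta|)$. In this relation $P$ can be replaced by $1$ with an error $O(\cR)$. We also subtract the two copies of (\ref{wave}) and use (\ref{taylor}). The outcome is
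\be\label{diff}
\boxed{\;M\ddot\eta=\cB\eta+O(\cR),\qquad
g^{\alpha\beta}\de_\alpha\de_\beta h=NS\,\de_a\eta^a+O(\cR),\;}
\ee
where $M=N\,E^TmE$ is symmetric, Lipschitz and uniformly positive. In the second equation $g^{\alpha\beta}$ is the inverse metric in the new coordinates, which is Lipschitz.

To localise, fix a smooth $f_0(y)\ge0$ that vanishes for $|y|\le b$ and exceeds $1$ for $|y|\ge2b$. Put
\be
\tau=t+Tf_0(y),\qquad T_1=\min(T,t_1),
\ee
with $T=T(L,b)\le b/L$ so small that $-g^{\tau\tau}\ge c$. We work in the lens $\{t\ge0,\ \tau\le T_1\}$ with coordinates $(\tau,y)$. The dot is now $\de_\tau$, and $\de_a\eta$ changes by $O(|\dot\eta|)$, so (\ref{diff}) keeps its form.

Where $t=0$ and $|y|\ge b$, the fields $\eta$ and $h$ vanish with their first derivatives. Their extensions by zero to $[0,T_1]\times\mathbb R^3$ are therefore bounded in $C^{1,1}$ and compactly supported. We can thus integrate by parts on the slices of constant $\tau$ without boundary terms. Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(d^3y)$ on these slices.

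Two facts drive the argument. First, $\cB$ is independent of $\tau$ and symmetric:
\be\label{symm}
\ip{\xi}{\cB\eta}=\int\big[(\Lambda_a\xi^a)\,\de_b\eta^b+(\Lambda_a\eta^a)\,\de_b\xi^b\big]\,d^3y .
\ee
Second, the nonlinear term in $\cR$ costs no derivative. For each component $\varphi$ of $\eta$ and each $a$,
\[
\int(\de_a\varphi)^4=-3\int\varphi\,(\de_a\varphi)^2\,\de_a^2\varphi
\quad\Longrightarrow\quad
\|(\de_a\varphi)^2\|\le3\,\|\de_a^2\varphi\|_{L^\infty}\|\varphi\| .
\]
Consequently
\be\label{Rbound}
\|\cR\|\le C\big(\|\eta\|+\|\dot\eta\|+\|h\|+\|\de h\|+e\big).
\ee

\subsection{The gravitational field}

The source $\de_a\eta^a$ in (\ref{diff}) appears to lose a derivative. As for dust \cite{FB,CF}, the loss is avoided by trading it for a derivative along the flow. Since $\de_\tau$ is timelike, $g^{ab}$ is uniformly positive. Thus
\be
\cW_0=\tfrac12\int\big(-g^{\tau\tau}\,\dot h\cdot\dot h+g^{ab}\,\de_ah\cdot\de_bh\big)\,d^3y
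\ee
is comparable to $\|\de h\|^2$; the products are sums over components. The usual energy identity gives
\[
\dot\cW_0=-\int\dot h\cdot NS\,\de_a\eta^a+O\big(\|\de h\|\,\|\cR\|\big).
\]
An integration by parts in $y$ turns the first term into
\[
\frac{d}{d\tau}\int\de_ah\cdot NS\,\eta^a+O\big(\|\de h\|\,(\|\eta\|+\|\dot\eta\|)\big).
\]
We therefore define, with $C_1$ large,
\be
\cW=\cW_0-\int\de_ah\cdot NS\,\eta^a+C_1\big(\|\eta\|^2+\|h\|^2\big)+e^2 .
\ee
Then $\cW$ is comparable to $\|\de h\|^2+\|h\|^2+\|\eta\|^2+e^2$. By (\ref{Rbound}),
\be\label{two}
\dot\cW\le C\big(\cW+\|\dot\eta\|^2\big),\qquad
\|M\ddot\eta-\cB\eta\|\le C\big(\cW^{1/2}+\|\dot\eta\|\big).
\ee

\subsection{A monotonic functional}

Fix $\beta=\beta(L,b)\ge1$ such that $\dot M\le2(\beta-1)M$. For a large parameter $\Gamma_0$ put
\be
\Gamma=\Gamma_0\,e^{-\beta\tau},\qquad \zeta=\dot\eta-\Gamma\eta,\qquad
\mathcal E=\ip{\zeta}{M\zeta}+\Gamma^2\ip{\eta}{M\eta}-\ip{\eta}{\cB\eta}.
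\ee
With $\mathsf r=M\ddot\eta-\cB\eta$ we have
\[
M\dot\zeta=\cB\eta+\mathsf r-\Gamma M\zeta-(\Gamma^2+\dot\Gamma)M\eta,\qquad \dot\eta=\zeta+\Gamma\eta .
\]
When we differentiate $\mathcal E$, the terms $\ip{\zeta}{\cB\eta}$ cancel by (\ref{symm}), and so do the terms $\Gamma^2\ip{\zeta}{M\eta}$. What remains is the identity
\be\label{ident}
\tfrac12\dot{\mathcal E}-\Gamma\mathcal E=-2\Gamma\ip{\zeta}{M\zeta}
+\tfrac12\ip{\eta}{\de_\tau(\Gamma^2M)\,\eta}
+\ip{\zeta}{\mathsf r+\tfrac12\dot M\zeta-\dot\Gamma M\eta}.
\ee
Our choice of $\beta$ gives $\frac12\de_\tau(\Gamma^2M)\le-\Gamma^2M$. We also have $c\,\Gamma_0\le\Gamma\le\Gamma_0$ and $\|\dot\eta\|\le\|\zeta\|+\Gamma_0\|\eta\|$. So (\ref{two}) and (\ref{ident}) imply
\begin{align}
\tfrac12\dot{\mathcal E}-\Gamma\mathcal E&\le-c\,\Gamma_0\|\zeta\|^2-c\,\Gamma_0^2\|\eta\|^2
+C\|\zeta\|\big(\|\zeta\|+\Gamma_0\|\eta\|+\cW^{1/2}\big),\label{in1}\\
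\tfrac12\dot\cW-\Gamma\cW&\le-c\,\Gamma_0\cW+C\big(\cW+\|\zeta\|^2+\Gamma_0^2\|\eta\|^2\big).\label{in2}
\end{align}
The last term of (\ref{in1}) is at most $\frac c2\Gamma_0^2\|\eta\|^2+C(\|\zeta\|^2+\cW)$. Add $\Gamma_0^{-1/2}$ times (\ref{in2}). Once $\Gamma_0$ exceeds a constant depending only on $L$ and $b$, every positive term is absorbed, and
\be
\cF\equiv\mathcal E+\Gamma_0^{-1/2}\,\cW\qquad\text{obeys}\qquad \dot\cF-2\Gamma\cF\le-\cW .
\ee
The function $\cF$ is Lipschitz in $\tau$, and $-\cF\le\ip{\eta}{\cB\eta}$. Integrating, we obtain for $0\le\tau\le T_1$
\be\label{master}
\boxed{\;\int_0^\tau e^{-2\Gamma_0\Theta(\tau')}\,\cW(\tau')\,d\tau'-\cF(0)\;\le\;e^{-2\Gamma_0\Theta(\tau)}\,\ip{\eta}{\cB\eta}(\tau),\qquad
\Theta(\tau)\equiv\frac{1-e^{-\beta\tau}}{\beta}.\;}
\ee
On the right, $\ip{\eta}{\cB\eta}\le C$ because both solutions are $L$-bounded.

As a first application, let the data coincide on $B$ and take $\eta_0=0$. Then $\cF(0)=0$. For $\tau<T_1$, eq.~(\ref{master}) evaluated at $T_1$ gives
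\[
\int_0^\tau\cW\le C\,e^{-2\Gamma_0(\Theta(T_1)-\Theta(\tau))}.
\]
Since $\cW$ does not depend on $\Gamma_0$, the limit $\Gamma_0\to\infty$ shows that $\eta=h=0$ in the lens. By (\ref{lagr}) and (\ref{etadot}) the other fields agree too.

\begin{result}[uniqueness]\label{r:uniq}
Two solutions near $x_0$ with the same data coincide in a neighbourhood of $(0,x_0)$ in $t\ge0$.
\end{result}

In particular, the local solutions of Result~\ref{r:exist} patch together on a future neighbourhood of the whole slice.

\section{Rayleigh--Taylor instability}\label{s:inst}

\subsection{Growing ripples}

By (\ref{master}), any perturbation with $\cF(0)<0$ must grow. We now build one that satisfies the constraints.

Let the data $d$ have an $L$-bounded solution on $[0,t_1]\times B$, and let the gradient of $\Lambda$ be nonzero at the centre $x_0$. After permuting and reflecting the axes, $\de_1\Lambda(x_0)>0$. Fix a number
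\be\label{qstar}
0<q<q_*\equiv\frac{2\,\de_1\Lambda}{M_{11}+M_{22}}\bigg|_{t=0,\;x=x_0}.
\ee
If $v(x_0)=0$, then $M=n\gamma$ at that point. If moreover the axes are orthonormal at $x_0$, with the first one along the gradient, then $q_*=|\cA|$ by (\ref{cons}).

Choose a nonzero $\chi\in G^2$ supported so close to $x_0$ that $\de_1\Lambda>\frac q2(M_{11}+M_{22})$ on its support. From now on constants may also depend on $d$, $q$ and $\chi$. Let $k\to\infty$, with amplitudes $\epsilon=\epsilon_k>0$ such that $k^3\epsilon\to0$, and set
\be
\eta_0=\epsilon\,\chi\,\big(\cos kx^2,\ \sin kx^2,\ 0\big),\qquad \Gamma_0=\sqrt{qk}.
\ee
Here $x^2$ is the second coordinate. Note that $\de_a\eta_0^a=k\,\eta_0^1+O(\epsilon)$. Define the perturbed data $d_k$ by
\be\label{dk}
\begin{gathered}
\tilde\Lambda=\Lambda-\eta_0^a\,\de_a\Lambda,\qquad
\tilde\gamma=(1+\psi)\,\gamma,\qquad \psi=-\frac{\rho_m\,\eta_0^1}{k\,\gamma^{22}},\\
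\tilde\Pi^{i2}=\tilde\Pi^{2i}=\Pi^{i2}-J^i\,\eta_0^2-\frac{\Gamma_0}{k^2}\,\rho_m\,\de_2\eta_0^i ,
\end{gathered}
\ee
leaving the other components of $\Pi$ unchanged. Superscripts on $\eta_0$ denote components.

The changes of $\Lambda$, $\gamma$, $\de\gamma$ and $\Pi$ are all $O(\epsilon)$. In (\ref{rhoJ}) the only larger contributions are $-\gamma^{22}\de_2^2\psi$ to $\rho_m$ and $\de_2(\tilde\Pi^{i2}-\Pi^{i2})$ to $J^i$. Therefore
\be
\tilde\rho_m=\rho_m\,(1-k\eta_0^1)+O(\epsilon),\qquad
\tilde J^i=J^i\,(1-k\eta_0^1)+\Gamma_0\,\rho_m\,\eta_0^i+O(\epsilon).
\ee
For large $k$ the inequality $\tilde\rho_m>|\tilde J|_{\tilde\gamma}$ holds, so $d_k$ are admissible data. From (\ref{matter}),
\be\label{vN}
\tilde v=v+\Gamma_0\,\eta_0+O(\epsilon),\qquad
\tilde N=N\,(1-\de_a\eta_0^a)+O(\Gamma_0\epsilon).
\ee

Suppose that $d_k$ has an $L$-bounded solution on $[0,t_k]\times B$. We apply section~\ref{s:diff}, with $T_1=\min(T,t_1,t_k)$, and evaluate $\cF(0)$.
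\begin{itemize}
\item By (\ref{etadot}) and (\ref{vN}), $\zeta(0)=O(\epsilon)$.
\item Since $\det(1-\de\eta_0)=1-\de_a\eta^a_0+O(k^2\epsilon^2)$, eqs.~(\ref{lagr}) and (\ref{vN}) give $\tilde N_*-N_*=O(\Gamma_0\epsilon)$.
\item The difference $\tilde\Lambda_*-\Lambda_*$, evaluated at $x-\eta_0$, equals $\Lambda(x)-\eta_0^a\de_a\Lambda(x)-\Lambda(x-\eta_0)$. This is $O(k\epsilon^2)$ in $C^1$. Hence $e=O(\Gamma_0\epsilon)$.
\item Initially $h$ and $\de h$ are $O(\epsilon)$. Hence $\Gamma_0^{-1/2}\cW(0)=O(k^{3/4}\epsilon^2)$.
\end{itemize}
Only two terms of $\cF(0)$ are of order $k\epsilon^2$. By (\ref{symm}) and the Riemann--Lebesgue lemma,
\be
\cF(0)=k\epsilon^2\left\{\int\chi^2\Big[\frac q2\,(M_{11}+M_{22})-\de_1\Lambda\Big]d^3x+o(1)\right\}\le-c\,k\epsilon^2 .
\ee
Eq.~(\ref{master}) now gives a lower bound valid for the full nonlinear equations:
\be\label{growth}
\boxed{\;\ip{\eta}{\cB\eta}(\tau)\;\ge\;c\,k\,\epsilon^2\,\exp\!\big(2\sqrt{qk}\;\Theta(\tau)\big),\qquad 0\le\tau\le T_1 .\;}
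\ee
The left side is at most $C$, so $\Theta(T_1)\le\log(1/\epsilon)/\sqrt{qk}$ for large $k$. Since $\Theta(\tau)=\tau+O(\tau^2)$, we have proved

\begin{result}[instability]\label{r:inst}
Let $d$ have an $L$-bounded solution on $[0,t_1]\times B$, with $\de_1\Lambda(x_0)>0$, and let $0<q<q_*$. Assume $k^3\epsilon_k\to0$ and $\log(1/\epsilon_k)=o(\sqrt k)$. If the data (\ref{dk}) have $L$-bounded solutions on $[0,t_k]\times B$, then
\be\label{life}
t_k\le\big(1+o(1)\big)\,\frac{\log(1/\epsilon_k)}{\sqrt{q\,k}}\;\longrightarrow\;0 .
\ee
For a fluid at rest at $x_0$, in the orthonormal axes described above, $q$ can be any number in $(0,|\cA|)$.
\end{result}

The origin of the rate is visible in (\ref{diff}). With frozen coefficients and orthonormal axes, its leading part for a ripple along $x^2$ is
\be\label{frozen}
\ddot\eta^1=|\cA|\,\de_2\eta^2,\qquad \ddot\eta^2=-|\cA|\,\de_2\eta^1 .
\ee
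These are the thin layer equations of \cite{Ott}, with growth rates $\Gamma^4=\cA^2k^2$. Matter drains from the parts of a sheet that are ahead, and these lighter parts are then accelerated more. The effect occurs for either sign of the gradient. It is absent from the linear analyses of \cite{C1,CCP} because $\cB=0$ on a homogeneous background.

\subsection{Generic data have no evolution}

Fix $2<s\le\infty$, data $d_*\in G^{(s)}$, and a nonempty open set $\mathcal O\subseteq\Sigma$. Let $\cX$ be the set of data of class $G^{(s)}$ that equal $d_*$ outside $\mathcal O$. The conditions $\gamma>0$ and $\rho_m>|J|_\gamma$ are open on each compact set. So $\cX$ is a countable intersection of open subsets of a complete metric space, and Baire's theorem applies to it.

For a closed ball $B\subset\mathcal O$ with rational centre and radius, and an integer $L\ge1$, let $\cX(B,L)$ be the set of data in $\cX$ with an $L$-bounded solution on $[0,1/L]\times B$. Any data with a solution near some point of $\mathcal O$ belong to one of these countably many sets.

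\emph{Each $\cX(B,L)$ is closed.} Take a convergent sequence of data in it. A subsequence of the solutions converges in $C^1$, with second derivatives converging weakly-$*$ in $L^\infty$. The limit is $L$-bounded and has the limiting initial values. It solves the equations because they are linear in the second derivatives.

\emph{Each $\cX(B,L)$ has empty interior.} Suppose that $d$ is an interior point. After adding a small bump to $\Lambda$, we may assume that its gradient is nonzero at the centre of $B$. Take the data (\ref{dk}) with
\be
\epsilon_k=\exp\big(-\sqrt k/\log k\big).
\ee
The difference $d_k-d$ is a finite sum of fixed compactly supported $G^{(s)}$ functions, multiplied by bounded numbers and by $\epsilon_k\cos kx^2$ or $\epsilon_k\sin kx^2$. For finite $s$ the seminorms (\ref{semi}) of these last factors are at most
\be
\epsilon_k\,\sup_{j\ge0}\frac{(k/\kappa)^j}{(j!)^s}\le\epsilon_k\,\exp\!\big(s\,(k/\kappa)^{1/s}\big)\longrightarrow0 ,
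\ee
because $s>2$. For $s=\infty$ it suffices that $k^j\epsilon_k\to0$ for every $j$. Thus $d_k\to d$ in $\cX$, and $d_k\in\cX(B,L)$ for large $k$. We could then take $t_k=1/L$, which contradicts (\ref{life}).

\begin{result}[generic nonexistence]\label{r:non}
For $2<s\le\infty$, the data in $\cX$ that have no solution near any point of $\mathcal O$ contain a countable intersection of open dense subsets of $\cX$. In particular they are dense in $\cX$.
\end{result}

Since $G^{(s)}\subset G^s$, the index 2 in Result~\ref{r:exist} cannot be raised. With $\mathcal O=\Sigma$, generic data have no smooth development anywhere. With $\mathcal O$ a small ball, the evolution of FRW data, or of Lema\^{\i}tre data in $G^{(s)}$, is destroyed by arbitrarily small perturbations confined to that ball.

\section{Cosmological implications}\label{s:cosmo}

\subsection{The phantom component without spherical symmetry}

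At the centre of a spherical profile, ref.~\cite{C1} finds an effective component with $w=-4/3$. Result~\ref{r:exist} provides solutions around a minimum of $\Lambda$ of any shape, and the phantom term has an exact counterpart there.

Along the flow line through the minimum we have $\Lambda_a=0$. So $\cA_\mu=0$ and $\nabla_\mu\cA^\mu=g^{ab}\Lambda_{ab}/n$, where the Hessian $\Lambda_{ab}=\de_a\de_b\Lambda_*\ge0$ is constant in time. Define the local scale factor by $n=n_0/a^3$, and choose labels with $g^{ab}=\delta^{ab}$ at $a=1$. Particle conservation gives $\det g^{ab}=a^{-6}$. The Raychaudhuri equation and the inequality of arithmetic and geometric means yield
\be\label{ray}
3\,\frac{\ddot a}{a}=\Lambda-\frac n2-\sigma_{\mu\nu}\sigma^{\mu\nu}+\omega_{\mu\nu}\omega^{\mu\nu}+\nabla_\mu\cA^\mu,\qquad
\boxed{\;\nabla_\mu\cA^\mu\ge\frac{3\,(\det\Lambda_{ab})^{1/3}}{n_0}\;a\;}
\ee
Here dots are proper time derivatives, and $\sigma_{\mu\nu}$ and $\omega_{\mu\nu}$ are the shear and the vorticity. A positive source proportional to $a$ is what a fluid with $w=-4/3$ would give. Equality holds in spherical symmetry. At fixed $\det\Lambda_{ab}$ the term found in \cite{C1} is thus the smallest possible, although for other shapes it competes with the shear.

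\subsection{Hubble excess and growth rate}

The Lema\^{\i}tre solutions used in \cite{C1} have area radius $R(t,r)$ and a matter mass function $\mathbf m(r)$. They satisfy exactly
\be
\cA=\frac{3R^2\Lambda'}{\mathbf m'},\qquad \hat R=1+\frac{\cA R}{3},\qquad
\mathcal H_\perp^2=\frac\Lambda3+\frac{\mathbf m}{3R^3}+\Delta,\qquad \Delta\equiv\frac{\hat R^2-1}{R^2}.
\ee
Here $\hat R>0$ is the proper radial derivative of $R$, and $\mathcal H_\perp$ is the transverse Hubble rate. The quantity $\Delta$ is the excess over the flat Friedmann law, and it is what raises the local Hubble constant.

On a comoving slice $v=0$. Write the wave number of a tangential ripple as $k=\ell/R$. The limiting rate in Result~\ref{r:inst} is then $\Gamma_\ell^2=\ell\,|\cA|/R$, and eliminating $\cA$ gives
\be\label{rate}
\boxed{\;\Gamma_\ell^2=\frac{3\,\ell\,|\Delta|}{1+\sqrt{1+R^2\Delta}}\;}
\ee
The profile has dropped out. No choice of $\Lambda(r)$ in this family produces the excess without the instability.

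We end with two estimates of its size. Unlike the statements above, they are leading order WKB estimates and not theorems.

Near the centre, for $\Lambda=3H_0^2\Omega_\Lambda(1+\lambda(r))$ with $\lambda(0)=\lambda'(0)=0$, one has
\[
\Delta=\delta\,H_0^2\,a,\qquad \delta=\frac{2\,\Omega_\Lambda\,\lambda''(0)}{3\,\Omega_m H_0^2}.
\]
Ref.~\cite{C1} moves the Hubble constant from $67.4$ to $75\ {\rm km\,s^{-1}Mpc^{-1}}$ with $\Omega_m=0.3$, $\Omega_\Lambda=0.7$ and $\lambda''(0)=0.17\,H_0^2$, so that $\delta\simeq0.26$. The number of e-folds accumulated up to $a=1$ is
\be
\int\Gamma_\ell\,dt=\sqrt{\frac{3\ell\delta}{2}}\int_0^1\frac{a\,da}{\sqrt{\Omega_m+\Omega_\Lambda a^3+\delta a^4}}
\ \ge\ \frac{\sqrt{3\ell\delta/2}}{\sqrt{1+\delta}+\sqrt{\Omega_m}}\simeq0.37\sqrt\ell ,
\ee
where we used $a^4\le a^3\le a^2$. A wavelength of $1$ Mpc at a distance of $200$ Mpc has $\ell\simeq1260$ and gains about 13 e-folds. The instability therefore acts on scales where a fluid description is meant to hold.

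A sound speed $c_s$ would add $c_s^2\de_2^2\eta^2$ to the second equation in (\ref{frozen}). Then $\Gamma^2(\Gamma^2+c_s^2k^2)=\cA^2k^2$, and the rate saturates at $|\cA|/c_s$. Keeping it below $H_0$ at $200$ Mpc would need $c_s\gtrsim0.02$.

\section{Conclusions}

We studied the N$\Lambda$CDM equations with an arbitrary space dependent CC. In section~\ref{s:exist} we constructed exact local solutions for all data of Gevrey class 2, with no symmetry and no smallness assumption. In section~\ref{s:diff} we derived the inequality (\ref{master}), which holds for any two solutions with bounded second derivatives and implies uniqueness. In section~\ref{s:inst} we applied it to short ripples of the surfaces of constant $\Lambda$. They grow at a rate that is unbounded in $k$, and generic data in any larger Gevrey class have no evolution. The critical index of the model is therefore exactly 2.

In section~\ref{s:cosmo} we extended the phantom term of \cite{C1} to non-spherical minima of $\Lambda$, and we expressed the growth rate through the Hubble excess. The spherical configurations of \cite{C1,C2} remain valid as symmetric solutions, but they are unstable wherever $\Lambda'\ne0$. An explanation of the Hubble tension along these lines needs an additional ingredient at short distances, such as a sound speed or a shear modulus. Whether it can be added without spoiling the clustering of dark matter is left open.

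\appendix
\section{Gevrey estimates}\label{app}

We solve (\ref{sys}) on a torus containing a neighbourhood of $x_0$. Put $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and, for $0\le\sigma\le1$,
\be
w_r(\xi)=\jb{\xi}^r e^{\sigma\jb{\xi}^{1/2}},\qquad
\|\varphi\|_r^2=\sum_\xi w_r^2\,|\hat\varphi|^2,\qquad
|\varphi|_\sigma=\sum_\xi w_0\,|\hat\varphi| .
\ee
A periodic $G^2$ function has all these norms finite for small $\sigma>0$.

\paragraph{Products.} The function $\jb{\xi}^{1/2}$ is subadditive. By Young's inequality, $\|\varphi_1\varphi_2\|_r\le C\|\varphi_1\|_r\|\varphi_2\|_r$ for $r>3/2$. For the same reason a monomial of degree $j$ in $Z$ has norm at most $j^{r+1}|Z|_\sigma^{j-1}\|Z\|_r$. Summing power series, we find $\delta_0>0$ such that each coefficient $F$ in (\ref{sys}) obeys
\be\label{comp}
\|F(Z)-F(0)\|_r\le C_r\|Z\|_r\qquad\text{whenever }|Z|_\sigma\le2\delta_0 .
\ee
For $A^i_{1,2}$ the right side is $C_r\|U\|_r$. All constants are independent of $\sigma$.

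\paragraph{Initial values.} Multiply $Z|_{t=0}$ by a rescaled $G^2$ cutoff, equal to $1$ near $x_0$ and supported in a ball of radius $\varrho$. Since $Z(0,x_0)=0$, the product is $O(\varrho^{1/2})$ in the Sobolev space $H^2$, whose norm controls $|\cdot|_0$. Choosing first $\varrho$ and then $\sigma_0>0$ small, we get $|Z(0)|_{\sigma_0}\le\delta_0$, with all $\|Z(0)\|_r$ finite.

\paragraph{Commutators.} If $|\xi-\xi'|\le|\xi'|/2$, the mean value theorem and $|\nabla w_r|\le C\jb{\xi}^{-1/2}w_r$ give
\[
|w_r(\xi)-w_r(\xi')|\,|\xi'|\le C\,w_1(\xi-\xi')\,\jb{\xi}^{1/4}\,w_{r+1/4}(\xi').
\]
If $|\xi-\xi'|>|\xi'|/2$, the left side is at most $C\,w_r(\xi-\xi')\,w_1(\xi')$. Also $\sum w_1|\hat\varphi|\le C\|\varphi\|_3$.

Let $A(x)$ be a symmetric matrix, let $(\cdot,\cdot)_r$ be the scalar product of $\|\cdot\|_r$, and let $r\ge3$. In $(A\de_i\varphi,\varphi)_r$ we commute $w_r$ past $A$. The commutator is bounded by the two inequalities above and Young's inequality. The remaining term is integrated by parts, using the symmetry of $A$. The result is
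\be\label{comm}
|(A\,\de_i\varphi,\varphi)_r|\le C\,\|A\|_r\,\|\varphi\|^2_{r+1/4}.
\ee

\paragraph{Energy estimate.} Let $\sigma(t)=\sigma_0-\nu t$ and
\be
Y^2=\|U\|_{7/2}^2+\|W\|_3^2,\qquad Y_+^2=\|U\|_{15/4}^2+\|W\|_{13/4}^2 .
\ee
As long as $|Z|_\sigma\le2\delta_0$, eq.~(\ref{comp}) bounds the sources:
\begin{align*}
|(F_1,U)_{7/2}|&\le\|F_1\|_{13/4}\,\|U\|_{15/4}\le C\,(1+Y_+)\,Y_+,\\
|(F_2+F_3^i\de_iU,W)_3|&\le\|F_2+F_3^i\de_iU\|_{11/4}\,\|W\|_{13/4}\le C\,(1+Y)(1+Y_+)\,Y_+ .
\end{align*}
The time derivative of the weight contributes $-\nu Y_+^2$. Together with (\ref{comm}),
\be\label{energy}
\frac12\frac{d}{dt}Y^2\le-\nu\,Y_+^2+C_0\,(1+Y)\,(1+Y_+^2).
\ee
Take $\nu=C_0(2+Y(0))$. While $Y\le Y(0)+1$ and $|Z|_\sigma\le2\delta_0$, the right side is at most $\nu$. Under the same conditions (\ref{sys}) bounds $|\de_tZ|_\sigma\le C\|\de_tZ\|_2$ by a constant, so $|Z(t)|_{\sigma(t)}\le\delta_0+Ct$. By continuity, both conditions persist for a positive time that depends only on these constants.

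\paragraph{Existence.} Project (\ref{sys}) and its initial values on the modes $|\xi|\le j$. This gives a system of ordinary differential equations. The projection is orthogonal and commutes with $w_r$, so the bounds above hold uniformly in $j$. For $t\le\sigma_0/(2\nu)$ they control all spatial derivatives of $Z$ and of $\de_tZ$. By the Arzel\`a--Ascoli theorem a subsequence converges to a solution of (\ref{sys}). It is smooth in $x$, and the equations then make it smooth in $t$.

\end{document}
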